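# Exponential depth separates the semi-regular MASAs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seiller related Dixmier's classification of maximal abelian subalgebras (MASAs) of the hyperfinite II∞ factor to fragments of linear logic, and left the exponentials open for semi-regular MASAs. We give necessary and sufficient conditions for a MASA to interpret multiplicative-additive linear logic, and elementary linear logic at depth one. Every semi-regular MASA satisfies both. For each $d\in\{1,2,\dots,\infty\}$ we then construct a semi-regular MASA that interprets elementary linear logic up to depth $d$ and no further. This settles two conjectures and a question of Seiller.

## 1. Known and new results

Let $M$ be the hyperfinite II∞ factor, $P\subset M$ a MASA, and $N$ the von Neumann algebra generated by its normaliser. The MASA is *singular* if $N=P$, *regular* if $N=M$, and *semi-regular* if $N$ is a proper subfactor.

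Throughout, **$P$ is generated by its finite projections**. This is tacit in [S1], where proofs are located on finite projections of $P$.

In Girard's geometry of interaction [G2], proofs are interpreted by *projects* in $M$. The MASA determines which projects are *promising*, that is, count as winning. The best previous result I know is the main theorem of Seiller [S1, §5.4]:

- If $P$ is singular, every promising project is trivial.
- If $P$ is semi-regular, multiplicative-additive linear logic (MALL) is soundly interpreted by promising projects.
- If $P$ is regular, so is elementary linear logic (ELL).

Exponentials are built from a map called a *perennialization*. Seiller conjectures that some semi-regular MASA is compatible with some perennialization, and that some such pair is incompatible. He also asks whether every perennialization is incompatible with some semi-regular MASA [S1, §5.3].

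Let $\mathrm{ELL}_d$ be the fragment in which exponentials are nested at most $d$ deep. Thus $\mathrm{ELL}_0=\mathrm{MALL}$ and $\mathrm{ELL}_\infty=\mathrm{ELL}$. Soundness is defined precisely in §2.4.

**Theorem 1 (exact criteria).** For every $P$, whether or not it falls in Dixmier's three classes:

(a) There is a promising project with nonzero operator if and only if $N\ne P$.

(b) $P$ is sound for MALL if and only if $N$ is not a finite algebra.

(c) $P$ is sound for $\mathrm{ELL}_1$ if and only if $N$ has a nonzero summand of type II∞.

In particular, every semi-regular MASA is sound for $\mathrm{ELL}_1$.

**Theorem 2 (strict hierarchy).** For every integer $d\ge1$ there is a semi-regular MASA $P_d$ that is sound for $\mathrm{ELL}_d$ but not for $\mathrm{ELL}_{d+1}$. There is also a semi-regular MASA $P_\infty$ that is sound for all of ELL. The inclusions $P\subset N$ of all these MASAs are isomorphic.

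So the algebra $N$ decides soundness up to depth one, and cannot decide it at any greater depth.

**Theorem 3 (Seiller's problems).** With compatibility as defined in §7:

(a) A semi-regular $P$ is compatible with some bijective perennialization if and only if $(P\subset M)\cong(P\otimes D\subset M\otimes K)$. Here $D$ is a regular MASA of the hyperfinite II₁ factor $K$. The MASA $P_\infty$ has this property.

(b) For finite $d$, the MASA $P_d$ is compatible with no perennialization.

Both conjectures therefore hold. The question has a positive answer, with one MASA serving for all perennializations.

**Scope.** Soundness has two halves: the project of a proof must have the right type, and it must be promising. Only the second half involves $P$, and it is the subject of the theorems. Proposition 5 proves the first half for all MASAs at once. It is unconditional for orthogonality by termination. For Girard's orthogonality it requires explicit polarity conditions, which are the same for regular and non-regular MASAs.

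Like Girard's own example, our perennializations need not be surjective. We give no intrinsic criterion for soundness at a prescribed depth $d\ge2$.

## 2. Setting

Tensor products are von Neumann tensor products. Embeddings are normal injective $*$-homomorphisms. We write $E_B$ for the trace-preserving conditional expectation onto $B$, and $D_k\subset M_k(\mathbb C)$ for the diagonal matrices.

### 2.1 Normalising groupoids

Let $\mathcal G(P)$ be the set of partial isometries $v\in M$ with $v^*v,vv^*\in P$ and $vPv^*=Pvv^*$. It is closed under products, adjoints, and sums with orthogonal initial and orthogonal final projections. It generates $N$, by Dye's theorem applied in finite corners (see [S1, §2.2]). The centre of $N$ lies in $P$. The next facts are standard.

**Lemma 4.**

(i) If $v\in\mathcal G(P)\setminus P$, then $fvg\neq0$ for some orthogonal finite projections $f,g\in P$.

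(ii) Let $e,f\in P$ be projections with $e$ finite and $e\precsim f$ in $N$. Then some $v\in\mathcal G(P)$ has $v^*v=e$ and $vv^*\le f$.

(iii) If $e\in P$ is finite and $eNe$ is of type II, then $e=v^*v+vv^*$ for some $v\in\mathcal G(P)$.

*Proof.* (i) By maximality of $P$, the element $v$ fails to commute with some projection of $P$. Cut a nonzero off-diagonal corner down by finite projections.

(ii) Take $v$ maximal with $v^*v\le e$ and $vv^*\le f$. The remainders $e',f'$ satisfy $f'Ne'=0$. If $z$ is the central support of $e'$, then $ze\precsim zf=zvv^*\sim ze-e'$. Finiteness gives $e'=0$.

(iii) Take $v$ maximal with orthogonal initial and final projections under $e$. By (i), the remainder $e'$ satisfies $e'Ne'=Pe'$. So $e'$ is abelian, hence zero. ∎

We also use the theorem of Connes, Feldman and Weiss [CFW]: any two regular MASAs of the hyperfinite II₁ factor are conjugate by an automorphism.

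### 2.2 Girard's algebra

The following data come from [G2]; see [S1, §3.3]. The amenable group $\mathfrak G=\mathbb Z\wr\mathbb Z$ contains a free monoid $\mathfrak M$ on two generators $\mathsf a,\mathsf b$. Let $Y=\{0,1\}^{\mathfrak G\times\mathbb N}$ with the uniform product measure. The coordinate flips and the shifts by $\mathfrak G$ generate an amenable group $\Sigma$, which acts essentially freely and ergodically. So
$$D=L^\infty(Y)\subset K=L^\infty(Y)\rtimes\Sigma$$
is a regular MASA in the hyperfinite II₁ factor.

Let $H\subset K$ be the subfactor generated by the coordinates in $\mathsf a\mathfrak M\times\mathbb N$ and their flips, and put $D_H=D\cap H$. For $i\ge0$, let $s_i\in K$ be the shift by $\mathsf{ab}^i$. The sets $\mathsf{ab}^i\mathsf a\mathfrak M$ are disjoint subsets of $\mathsf a\mathfrak M$. Hence *the algebras $s_iHs_i^*$ lie in $H$ and commute pairwise*.

A *partial permutation* in $M_n(K^{\otimes j})$ is the partial isometry of a partial bijection of $Y^j\times\{1,\dots,n\}$ that is given piecewise by elements of $\Sigma^j$ and changes of index. Partial permutations lie in $\mathcal G(D^{\otimes j}\otimes D_n)$. They are closed under products and adjoints, and have nonnegative trace.

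Fix unital embeddings $\theta_k:M_k(\mathbb C)\to H$ that send matrix units to partial permutations. For $k=2^r$, use the first $r$ coordinates of $H$ in a fixed enumeration.

### 2.3 Projects

A *project* $a$ consists of:

- a finite projection $p\in M$, the *carrier*;
- a *wager* $w_a\in\mathbb R\cup\{\infty\}$;
- a finite-dimensional C*-algebra $\mathfrak A$, the *dialect*, with a real combination $\alpha$ of the traces of its simple summands;
- a self-adjoint contraction $T_a\in pMp\otimes\mathfrak A$.

Put $|a|=\alpha(1)$. The project is *balanced* if $w_a=0$ and its dialect is some $M_k(\mathbb C)$ with the normalised trace. It is *promising* if in addition
$$p\in P,\qquad T_a\in\mathcal G(P\otimes D_k),\qquad E_{P\otimes M_k(\mathbb C)}(T_a)=0.$$
The last equation is the trace condition of [S1, §4.4].

When projects are combined, their dialects are tensored, and each operator acts trivially on the other dialect. Put $\ell(T)=-\operatorname{Tr}\log|1-T|$ if $1-T$ is invertible, and $\ell(T)=\infty$ otherwise. The trace here includes the functionals of the dialects. Thus $\ell(T)$ is minus the logarithm of the Fuglede–Kadison determinant of $1-T$ [FK], and $\ell(ST)=\ell(TS)$. Define
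$$\langle a,b\rangle=w_a|b|+w_b|a|+\ell(T_aT_b),$$
with $\infty$ absorbing.

For orthogonal carriers, $a\otimes b$ has operator $T_a+T_b$ and wager $w_a|b|+w_b|a|$. If $f$ has operator $F$ and carrier $p+q$, and $a$ has carrier $p$, the *execution* $f{::}a$ has wager $\langle f,a\rangle$ and operator
$$F_{qq}+F_{qp}T_a(1-F_{pp}T_a)^{-1}F_{pq}.$$
If the inverse does not exist, the wager is $\infty$ and we take the operator to be $0$.

We have Girard's adjunction:
$$\langle f,a\otimes b\rangle=\langle f{::}a,b\rangle.\tag{1}$$
When $1-F_{pp}T_a$ is invertible, this is the Schur complement formula. Otherwise $1$ is an approximate eigenvalue of the contraction $F_{pp}T_a$. Since $\|F\|\le1$, the same vectors are approximate fixed vectors of $F(T_a+T_b)$, so both sides are infinite.

*Remark.* The "matricial" variant in [S1] assigns $\infty$ whenever the spectral radius is $1$. It agrees with $\ell$ whenever it is finite, so by Proposition 5 it assigns the same projects to proofs. We use the determinant because (1) fails for that variant: take $F=-\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}$ and let $T_a,T_b$ be the two diagonal matrix units.

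### 2.4 The interpretation

Our logic is propositional. ELL is one-sided MALL, with additive units and cut, together with the rules
$$\frac{\vdash\Delta}{\vdash\Delta,?A}\qquad\frac{\vdash\Delta,?A,?A}{\vdash\Delta,?A}\qquad\frac{\vdash A_1,\dots,A_n,B}{\vdash\ ?A_1,\dots,?A_n,!B}.$$

A *frame of depth $d$* records the choices needed to interpret formulas of depth at most $d$. Dual formulas receive the same data.

1. Each formula $A$ has a finite carrier $p_A\in P$, nonzero for variables and zero for units.
2. For each binary compound $A\circ B$, two elements of $\mathcal G(P)$, the *delocations*, carry $p_A$ and $p_B$ to orthogonal projections with sum $p_{A\circ B}$.
3. If $d\ge1$, there is a trace-preserving embedding $\Psi:M\otimes K\to M$. Each formula $!A$ has a partial isometry $u_{!A}\in M$ from $\Psi(p_A\otimes1)$ to $p_{!A}$.

The perennialization is $\Psi|_{M\otimes H}$. Girard takes $\Psi$ bijective, and so shall we for $P_\infty$. The $u_{!A}$ are the correcting partial isometries allowed in [S1, §5.3].

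A sequent is read as the par of its formulas. Through the delocations, an operator on its carrier is a matrix indexed by these formulas. We define the project $\pi^\bullet$ of a proof $\pi$ following [G2, S1]. Let $f,g$ be the projects of the premises, with operators $F,G$. All dialects carry normalised traces, and no rule other than cut introduces a wager.

- **Axiom.** The project $\mathrm{ax}$ has operator $J=\begin{pmatrix}0&p_A\\p_A&0\end{pmatrix}$ and dialect $\mathbb C$.
- **Top.** The operator is $0$.
- **Par, exchange, plus, weakening.** Keep $F$, extended by zero where necessary.
- **Tensor.** Take $f\otimes g$.
- **Cut.** Take $(f\otimes g){::}\mathrm{ax}$, with the axiom joining the two cut formulas.
- **With.** Add a factor $M_2(\mathbb C)$, with matrix units $\varepsilon_{ij}$, to the product dialect. Take $F\otimes\varepsilon_{11}+G\otimes\varepsilon_{22}$.
- **Contraction.** Let $\phi_1,\phi_2$ identify the two copies of $?A$ with the contracted one. Take $V(F\otimes\varepsilon_{11})V^*$, where $V=(p_\Delta+\phi_1)\otimes\varepsilon_{11}+\phi_2\otimes\varepsilon_{21}$.
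- **Promotion.** Let $f$ have dialect $M_k(\mathbb C)$. Put $r_i=s_i$ for $1\le i\le n$ and $r_{n+1}=1$. Let $u_i$ be the partial isometry of the $i$-th formula of the conclusion. The new dialect is $\mathbb C$, and the new entries are
$$u_i\,\Psi\big((1\otimes r_i^*s_0)\,(\mathrm{id}\otimes\theta_k)(F_{ij})\,(1\otimes s_0^*r_j)\big)\,u_j^*.$$

**Definition.** $P$ is *sound for* $\mathrm{ELL}_d$ if there is a frame of depth $d$ in which $\pi^\bullet$ is promising for every $\mathrm{ELL}_d$ proof $\pi$.

## 3. What holds in every frame

### Types

Fix a *pole* $\Pi$: either $\mathbb R$ (termination) or $\mathbb R\setminus\{0\}$ (Girard's). Write $a\perp b$ when $\langle a,b\rangle\in\Pi$. Let $\mathbf 0$ be the balanced project with zero operator and dialect $\mathbb C$.

Formulas denote biorthogonally closed sets of projects, with $[A^\perp]=[A]^\perp$. As in [S1]:

- $[A\otimes B]$ is generated by the tensors of elements of $[A]$ and $[B]$.
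- $[A\oplus B]$ is generated by their extensions by zero.
- $[!A]$ is generated by the projects $!a^\vartheta$, where $a\in[A]$ is balanced and $\vartheta$ embeds its dialect unitally in $H$. The project $!a^\vartheta$ is balanced, with dialect $\mathbb C$ and operator $u_{!A}\Psi((\mathrm{id}\otimes\vartheta)T_a)u_{!A}^*$.

For Girard's pole, $[\top]=\emptyset^\perp$. For the termination pole, take $[\top]=\{\mathbf0\}^\perp$ and require $\mathbf0\in[X]\cap[X]^\perp$ for variables, for example $[X]=\{\mathbf 0\}^\perp$. By induction, every type then contains $\mathbf0$ and has only finite wagers.

For Girard's pole we impose condition **(W)** on a proof. It says that the following sets contain only projects of wager $0$:

- $[A]$, $[B]$ and their duals, at each rule introducing $A\,\&\,B$;
- $[C]^\perp$, for each formula $C$ in the context of a contraction;
- $[B]$, at each promotion introducing $!B$.

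These are semantic versions of polarity restrictions like those of [S2]. Every proper dichology in the sense of [S1] has only zero wagers, since $\langle a,b+\lambda\mathbf0\rangle=\langle a,b\rangle+\lambda w_a$ must be nonzero for all $\lambda$. The same holds for every $[!A]$: test against projects $t$ with zero operator, wager $1$ and arbitrary $|t|$.

### Normal forms

Define $\Psi_j:M\otimes K^{\otimes j}\to M$ by $\Psi_0=\mathrm{id}$ and $\Psi_{j+1}=\Psi\circ(\Psi_j\otimes\mathrm{id})$.

Let $x$ be an occurrence of $X$ or $X^\perp$ under $j$ exponentials in a sequent $\Delta$. We attach to it a partial isometry $c_x$ with initial projection $\Psi_j(p_X\otimes1)$. Start with $p_X$, compose with the delocation at each binary connective, and replace $c_x$ by $u\Psi(c_x\otimes1)$ at each exponential. The final projections of the $c_x$ partition $p_\Delta$. So
$$\rho_\Delta(h)=\sum_{x,y}c_x\Psi_j(p_X\otimes h_{xy})c_y^*\tag{2}$$
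defines a unital embedding of $\bigoplus_{X,j}M_{n(X,j)}(K^{\otimes j})$ in $p_\Delta Mp_\Delta$, where $n(X,j)$ counts the occurrences. Call $h$ *odd* if $h_{xy}=0$ unless $x$ and $y$ have opposite signs.

**Proposition 5.** In any frame, let $\pi$ be a proof of $\vdash\Delta$.

(a) The project $\pi^\bullet$ is balanced. Its operator is $(\rho_\Delta\otimes\mathrm{id})(h)$ for an odd self-adjoint partial permutation $h$. At every cut, $(F+G)J$ is nilpotent.

(b) We have $\pi^\bullet\in[\Delta]$ for the termination pole, and also for Girard's pole if (W) holds.

*Proof.* We prove both parts by induction on $\pi$, in the manner of [G1].

*Typing.* Suppose $[A_i]=S_i^\perp$. Applying (1) in one variable at a time shows that $f\in[A_1,\dots,A_n]$ exactly when $f\perp t_1\otimes\dots\otimes t_n$ for all $t_i\in S_i$. Below, $t$ and $t'$ are such tensors of tests for the contexts.

The rules for top, par, exchange and plus are immediate. The axiom follows from $\langle\mathrm{ax},a\otimes b\rangle=\langle a,b\rangle$. The tensor rule follows from $(f\otimes g){::}(t\otimes t')=(f{::}t)\otimes(g{::}t')$. For a cut, these identities and (1) give
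$$\langle\pi^\bullet,t\otimes t'\rangle=\langle f{::}t,\,g{::}t'\rangle\in\Pi.\tag{3}$$

For $A\,\&\,B$, let $a\in[A]^\perp$ be extended by zero. Let $a_0$ be $a$ with its operator replaced by $0$. Then
$$\langle\pi^\bullet,t\otimes a\rangle=\tfrac12\langle f{::}t,a\rangle+\tfrac12\langle g{::}t,a_0\rangle.$$
The last term is finite for the termination pole, and zero under (W). Tests from $[B]^\perp$ are symmetric.

A formula $?A$ need only be tested against generators $b=\ !a^\vartheta$, which have wager $0$ and dialect $\mathbb C$. For weakening, $\langle\pi^\bullet,t\otimes b\rangle=\langle f,t\rangle$. For contraction,
$$V^*(T_t+T_b)V=(T_t+\phi_1^*T_b\phi_1+\phi_2^*T_b\phi_2)\otimes\varepsilon_{11}.$$
Hence $\langle\pi^\bullet,t\otimes b\rangle=\frac12\langle f,t\otimes b\otimes b\rangle+\frac12w_t$. Again the last term is finite for the termination pole, and zero under (W).

For promotion, take tests $!a_i^{\vartheta_i}$ with $a_i\in[A_i]^\perp$ balanced. Pull everything back through the $u_i$ and $\Psi$, and conjugate by $\mathrm{diag}(1\otimes r_i)$. The operators become
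$$(\mathrm{id}\otimes\mathrm{Ad}(s_0)\theta_k)(F)\quad\text{and}\quad(\mathrm{id}\otimes\mathrm{Ad}(s_i)\vartheta_i)(T_{a_i}).$$
These dialect embeddings have commuting ranges in $H$. They combine into a unital, hence trace-preserving, embedding $\Theta$ of the product dialect.

Put $b=f{::}(a_1\otimes\dots\otimes a_n)\in[B]$. Executing $\pi^\bullet$ on the tests gives the operator of $!b^\Theta$ with wager $w_b$. Under (W) this wager is zero. For the termination pole it is finite, and its value does not affect membership in a type. In both cases the result lies in $[!B]$.

*Normal form.* The axiom has the stated form. The other rules, apart from promotion and cut, only copy and reindex entries and form orthogonal sums. Promotion sends an entry $h_{xy}$ at depth $j$ to
$$(1\otimes r_i^*s_0)(\mathrm{id}\otimes\theta_k)(h_{xy})(1\otimes s_0^*r_{i'})$$
at depth $j+1$, where $x$ and $y$ lie in the formulas numbered $i$ and $i'$. This preserves the stated form.

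For a cut, use (3) with the termination pole and zero tests. It shows that $1-(F+G)J$ is invertible. By induction, $(F+G)J$ is the image of a partial permutation $v$ under an embedding (2). So $1-v$ is invertible.

Suppose $v^n\neq0$. Put $e=v^{*n}v^n$ and $\xi=\sum_{i<n}v^ie$. Partial permutations have nonnegative trace, so $\|\xi\|_2^2\ge n\|e\|_2^2$. But $\|(1-v)\xi\|_2\le2\|e\|_2$. This bounds $n$, so $v$ is nilpotent.

The determinant of $1-v$ is therefore $1$, and the cut has wager $0$. Its operator follows finite alternating paths of $F+G$ and $J$, so it comes from a self-adjoint partial permutation. Each path has an odd number of steps, and each step reverses the sign. Hence this permutation is odd. ∎

## 4. Sound frames and the proof of Theorem 1

Given a unital embedding $\omega:Q\otimes K\to Q$, define $\omega_j:K^{\otimes j}\to Q$ by $\omega_0(1)=1$ and $\omega_{j+1}=\omega\circ(\omega_j\otimes\mathrm{id})$.

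**Lemma 6.** Suppose $\mathcal G(P)$ contains matrix units $(e_{mn})_{m,n\ge0}$ with $q=e_{00}$ nonzero and finite. Then $P$ is sound for MALL.

Put $Q=qMq$. If moreover a unital embedding $\omega:Q\otimes K\to Q$ satisfies $\omega_j(\mathcal G(D^{\otimes j}))\subset\mathcal G(P)$ for all integers $j\le d$, then $P$ is sound for $\mathrm{ELL}_d$.

*Proof.* Discarding every second index if necessary, extend the matrix units to a decomposition $M=B(\ell^2(I))\otimes Q$. Put $\Psi=\mathrm{id}\otimes\omega$.

If $A$ has $n$ occurrences of variables, put $p_A=\sum_{m<n}e_{mm}$. Use shifts of indices as delocations. Since $\Psi(p_A\otimes1)=p_A$, we can take $u_{!A}=p_A$.

Each $c_x$ is now some $e_{m0}$, and each term of (2) has the form $e_{mn}\otimes\omega_j(h_{xy})$. By Proposition 5(a), the operator of a proof is an orthogonal sum of elements of $\mathcal G(P\otimes D_k)$. Oddness forces $m\ne n$ in every nonzero term, which gives the trace condition. ∎

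By [CFW], fix an isomorphism $\gamma:K\otimes K\to K$ with $\gamma(D\otimes D)=D$.

**Corollary 7.** Let $C$ be any MASA of a hyperfinite II₁ factor $Q$. Then $\ell^\infty\otimes C\otimes D\subset B(\ell^2)\otimes Q\otimes K$ is sound for ELL, with $\Psi$ bijective.

*Proof.* Apply Lemma 6 with $\omega=\mathrm{id}_Q\otimes\gamma$. ∎

Taking $C$ regular recovers the regular case of Seiller's theorem.

For the necessary conditions we use the following proofs.

**Dilution.** Two axioms and a with rule prove $\vdash A^\perp,A\,\&\,A$. Cut this against the proof of $\vdash A^\perp\oplus A^\perp,A$ made of an axiom and the $i$-th plus rule. The resulting proof of $\vdash A^\perp,A$ has operator $J\otimes\varepsilon_{ii}$.

Now let a proof of $\vdash A$ have operator $T$ and dialect $\mathbb C$. Cutting it against $r$ such proofs gives a proof of $\vdash A$ with operator $T\otimes\varepsilon$, where $\varepsilon$ is any prescribed minimal projection of $D_{2^r}$. The depth does not increase.

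Write $I=(X\otimes X^\perp)^\perp$. Its proof $\pi_0$, by an axiom and a par rule, has an operator $T_0$ with $T_0^2=p_I$.

**Proof of Theorem 1.**

(a) If $N\neq P$, Lemma 4(i) gives a nonzero $w\in\mathcal G(P)$ with finite orthogonal initial and final projections. Then $w+w^*$ is promising. The converse is Seiller's. Indeed, the matrix entries of a promising operator lie in $\mathcal G(P)$. If $N=P$, the operator lies in $P\otimes M_k(\mathbb C)$ and vanishes by the trace condition.

(b) In any frame, the $n$-fold par of a formula $A$ provides $n$ orthogonal projections equivalent to $p_A$ in $N$, for every $n$. So $p_A$ vanishes on the finite summand of $N$. As $p_X\ne0$, the algebra $N$ is not finite.

Conversely, let $z\neq0$ be a properly infinite central projection of $N$. Choose a nonzero finite $q\in Pz$. For every finite projection $f\in Pz$ we have $q\precsim z-f$. Repeated use of Lemma 4(ii) gives the matrix units needed in Lemma 6.

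(c) Suppose $N$ has a II∞ summand. Choose $q$ and the matrix units in that summand, as in (b). Repeated halving by Lemma 4(iii) gives nested dyadic matrix units in $\mathcal G(Pq)$. They generate a hyperfinite subfactor of $Q=qMq$ with a regular MASA $D_0\subset P$.

Every element of the normalising groupoid of $D_0$ in that subfactor is an orthogonal sum of matrix units multiplied by partial isometries of $D_0$. So [CFW] gives a unital embedding $\kappa:K\to Q$ with $\kappa(\mathcal G(D))\subset\mathcal G(P)$.

Choose any isomorphism $\iota:Q\to K$ and put $\omega=\kappa\circ\gamma\circ(\iota\otimes\mathrm{id})$. For $v\in\mathcal G(D)$ we have $\omega_1(v)=\kappa\gamma(1\otimes v)\in\mathcal G(P)$. Lemma 6 applies with $d=1$.

Conversely, take a sound frame of depth one. Define a unital embedding of $K$ in $p_{!I}Mp_{!I}$ by $\psi(y)=u_{!I}\Psi(p_I\otimes y)u_{!I}^*$.

The promotion of the axiom $\vdash I^\perp,I$ has $\psi(s_1)$ as an entry, so $\psi(s_1)\in N$. Next, dilute $\pi_0$ once, promote it, and square the operator. This gives $\psi(e)\in P$ for the coordinate projection $e=s_0\theta_2(\varepsilon_{11})s_0^*$.

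The elements $e$ and $s_1$ generate the Bernoulli crossed product $L^\infty(\{0,1\}^{\mathbb Z})\rtimes\mathbb Z$, a II₁ factor. Hence $p_{!I}Np_{!I}$ is of type II. By the first paragraph of (b), the central support of $p_{!I}$ is properly infinite. It defines a II∞ summand. ∎

## 5. The MASAs $P_d$

Let $U$ be Hall's universal group [H]. It is countably infinite, simple and locally finite, and it contains every countable locally finite group. Its group algebra $L(U)$ is thus the hyperfinite II₁ factor, which we identify with $K$.

Using restricted wreath products, put
$$\mathcal W(\Lambda)=(\mathbb Z/2)\wr(U\times\Lambda),\qquad\Gamma_0=U,\qquad\Gamma_{m+1}=\mathcal W(\Gamma_m).$$
These groups are locally finite, and their nontrivial conjugacy classes are infinite. So each $L(\Gamma_m)$ is the hyperfinite II₁ factor. White and Wiggins [WW] used a different iteration of wreath products to realise normaliser lengths of semi-regular MASAs.

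Fix $d\ge1$. The inclusions $U\times\Gamma_{m}\subset\Gamma_{m+1}$ give a chain
$$M=M_0\supset M_1\supset\dots\supset M_d,\qquad M_m=B(\ell^2)\otimes K^{\otimes m}\otimes L(\Gamma_{d-m}).$$
Write $E_m=E_{M_m}$, and define
$$P=P_d=\ell^\infty\otimes D^{\otimes(d+1)}\subset M_d=B(\ell^2)\otimes K^{\otimes(d+1)}.$$

Put $Z_m=\ell^\infty\otimes D^{\otimes m}\otimes1$ for $m<d$, and $Z_d=P$. These algebras increase with $m$. For every $m\le d$, the normaliser of $Z_m$ in $M_m$ generates $M_m$.

Call a partial isometry $b\in P$ of finite support *$m$-null* if
$$\|E_{Z_m}(ab^n)\|_2\to0\quad(n\to\infty)\qquad\text{for all }a\in P.$$
An $m$-null element is $j$-null for all $j\le m$. No nonzero element is $d$-null.

The next lemma adapts the usual mixing argument for subgroup inclusions (see [Po, CFM]).

**Lemma 8.** Let $b$ be $m$-null, with $m<d$.

(i) If $x,y\in M_m\cap L^2(M)$ and $E_{m+1}(x)=E_{m+1}(y)=0$, then $\|E_{m+1}(x^*b^ny)\|_2\to0$.

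(ii) Let $y\in M\cap L^2(M)$, and let $c\in P$ be a partial isometry with $by=yc$ and $y=ycc^*$. Then $y\in M_{m+1}$.

*Proof.* (i) Write $M_m=S\otimes L(\Gamma)$ and $M_{m+1}=S\otimes L(\Lambda)$, where
$$S=B(\ell^2)\otimes K^{\otimes m},\qquad\Lambda=U\times\Gamma_{d-m-1},\qquad\Gamma=(\mathbb Z/2)\wr\Lambda.$$
Let $\lambda_g$ denote the group unitaries. Approximate first $y$ and then $x$ in $\|\cdot\|_2$ by finite Fourier sums. This reduces the claim to $x=x_0\otimes\lambda_g$ and $y=y_0\otimes\lambda_h$ with $g,h\notin\Lambda$.

Only finitely many $s\in\Lambda$ satisfy $g^{-1}sh\in\Lambda$. Indeed, such an $s$ must translate the nonempty finite support of the $\mathbb Z/2$-configuration of $h$ onto that of $g$. So $E_{m+1}(x^*b^ny)$ involves only a fixed finite set of $S$-valued Fourier coefficients of $b^n$.

The coefficient at $s$ is $E_{Z_m}(a_sb^n)$, where $a_s=1\otimes E_{D^{\otimes(d+1-m)}}(\lambda_s^*)\in P$. It tends to zero.

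(ii) Suppose $y\in M_j$ with $j\le m$, and put $z=y-E_{j+1}(y)$. Then $b^nz=zc^n$ and $z=zcc^*$. Therefore
$$E_{j+1}(z^*z)=E_{j+1}(z^*b^nz)\,c^{*n}.$$
The right side tends to zero by (i), so $z=0$. Induct from $j=0$. ∎

**Proposition 9.** $P_d$ is a semi-regular MASA with $N=M_d$, and it is sound for $\mathrm{ELL}_d$.

*Proof.* Let $e\in\ell^\infty\otimes1$ be a finite projection. Let $h$ be a Haar unitary in the last copy of $D$, meaning that all its nonzero powers have trace zero. Since $h^n\to0$ weakly, the element $b=eh$ is $(d-1)$-null.

Apply Lemma 8(ii) with $c=b$ to the elements of $eMe$ that commute with $P$. Apply it also with $c=v^*bv$ to each $v\in e\mathcal G(P)e$. Letting $e$ increase to $1$, we get $P'\cap M\subset M_d$ and $\mathcal G(P)\subset M_d$. As $P$ is a regular MASA of the proper subfactor $M_d$, the first assertion follows.

By Hall's theorem there is an embedding $\beta:\mathcal W(U)\to U$. The construction $\mathcal W$ is functorial for embeddings, so we obtain
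$$\beta'=\mathcal W^{d-1}(\beta):\Gamma_d\to\Gamma_{d-1}.$$
This map is the identity on the first $d-1$ copies of $U$. Consider the embedding
$$\Gamma_d\times U\to U\times\Gamma_{d-1}\subset\Gamma_d,\qquad(g,u)\mapsto(u,\beta'(g)).$$
It induces a unital embedding $\omega:L(\Gamma_d)\otimes K\to L(\Gamma_d)$.

The map $\omega$ puts the new copy of $K$ in position $1$, and moves position $i$ to position $i+1$ for $i<d$. Hence, for $j\le d$,
$$\omega_j(k_1\otimes\dots\otimes k_j)=k_j\otimes\dots\otimes k_1\otimes1.$$
So $\omega_j$ carries $\mathcal G(D^{\otimes j})$ into $\mathcal G(D^{\otimes(d+1)})$, and Lemma 6 applies. ∎

Define $P_\infty=P_1\otimes D\subset M\otimes K\cong M$. Lemma 8 and the first two paragraphs of the last proof remain valid with $(\ell^\infty\subset B(\ell^2))$ replaced by $(\ell^\infty\otimes D\subset B(\ell^2)\otimes K)$. So $P_\infty$ is semi-regular, and its normaliser generates $M_1\otimes K$. It is sound for ELL by Corollary 7.

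## 6. The obstruction at depth $d+1$

A *tower of height $n$* for a MASA $P$ consists of:

- nonzero finite projections $p_0,\dots,p_n\in P$;
- embeddings $\Omega_i:p_{i-1}Mp_{i-1}\otimes H\to p_iMp_i$ for $1\le i\le n$, not necessarily unital;
- Haar unitaries $h_1,\dots,h_n\in H$.

Define $\sigma_i:p_iMp_i\to p_nMp_n$ by $\sigma_n=\mathrm{id}$ and $\sigma_i(x)=\sigma_{i+1}(\Omega_{i+1}(x\otimes1))$. We require
$$b_i:=\Omega_i(p_{i-1}\otimes h_i)\in P\quad\text{and}\quad c_i:=\sigma_i(b_i)\in P\qquad(1\le i\le n).$$

**Proposition 10.** If $P$ is sound for $\mathrm{ELL}_n$, it has a tower of height $n$.

*Proof.* Put $A_0=I$ and $A_i=\ !A_{i-1}\otimes I$. Let $p_i=p_{A_i}$ in a sound frame.

Given a proof $\pi$ of $\vdash A_{i-1}$, promote it and tensor it with $\pi_0$. This gives a proof $\pi^+$ of $\vdash A_i$. If $\pi$ has operator $T$ and dialect $M_k(\mathbb C)$, then $\pi^+$ has operator
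$$T^+=\Omega_i((\mathrm{id}\otimes\theta_k)T)+J_i.$$
Here $\Omega_i$ is $\Psi\circ(\mathrm{id}\otimes\mathrm{Ad}\,s_0)$ followed by conjugation by fixed partial isometries, and $J_i^2=p_i-\Omega_i(p_{i-1}\otimes1)$. Consequently
$$p_i-(T^+)^2=\Omega_i\big((\mathrm{id}\otimes\theta_k)(p_{i-1}\otimes1-T^2)\big).\tag{4}$$
By soundness, the left side lies in $P$.

Put $\pi_i=\pi_{i-1}^+$. By (4), its operator has square $p_i$. Dilute $\pi_{i-1}$ by a minimal projection $\varepsilon\in D_{2^r}$. Then apply $(\cdot)^+$ either once or $n-i+1$ times. By (4), the element $1-\theta_{2^r}(\varepsilon)$ belongs to
$$B_i=\{y\in H:\ \Omega_i(p_{i-1}\otimes y)\in P\ \text{ and }\ \sigma_i\Omega_i(p_{i-1}\otimes y)\in P\}.$$

This set is a weakly closed abelian $*$-subalgebra of $H$. Taking $r=1$ shows that it contains $1$. So for every $r$ it contains a partition of $1$ into projections of trace $2^{-r}$. It is therefore diffuse and contains a Haar unitary $h_i$. ∎

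This proof uses only MALL rules and promotion with empty context. It applies to arbitrary perennializations, even a different one for each formula, and to any choice of the embeddings $\theta_k$. It does not depend on how contraction or promotion with a context is implemented.

Return to $P=P_d$. The next lemma is the key step. It says that embedding a whole corner of $M$ into $M_m$ forces a Haar unitary that stays in $P$ to become $m$-null. Its last part is a relative form of the fact that weakly mixing vectors are orthogonal to the normaliser [CFM, §3].

**Lemma 11.** Let $e\in P$ be a nonzero finite projection, and let $b\in Pe$ be a Haar unitary of $eMe$. Let $\sigma:eMe\to M_m$ be an embedding, where $m\le d$. Suppose that $\sigma(e)$ is finite and $c=\sigma(b)\in P$. Then $c$ is $m$-null.

*Proof.* Since $eMe$ is a factor, $\sigma$ multiplies $\|\cdot\|_2$ by a constant. Limits below are in $\|\cdot\|_2$ unless stated otherwise.

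*Step 1: $E_P\sigma=E_P\sigma E_1$ on $eMe$.* We have $b^n\to0$ weakly. As $Z_0=\ell^\infty$ is atomic and $e$ has finite trace, dominated convergence shows that $b$ is $0$-null. By Lemma 8(ii), the algebra $B=\{b\}'\cap eMe$ lies in $M_1$. Hence $E_B=E_BE_1$ on $eMe$.

By the mean ergodic theorem, $E_B(y)$ is the limit of the averages of $b^jyb^{*j}$. Since $\sigma(b)\in P$, the map $E_P\sigma$ takes the same value on all these conjugates. So $E_P\sigma=E_P\sigma E_B$, and the claim follows.

*Step 2: a mixing element of full support.* Write $\Gamma_d=(\mathbb Z/2)\wr\Lambda$. Let $g$ generate the copy of $\mathbb Z/2$ at the identity of $\Lambda$, and put $x=e(1\otimes\lambda_g)e$. Then $x=x^*$ and $E_1(x)=0$.

For $s\in\Lambda$, we have $gsg\in\Lambda$ only when $s=1$. So, writing $e=\sum_ie_{ii}\otimes e_i$ and $\tau$ for the trace of $L(\Gamma_d)$,
$$E_1(x^2)=\sum_ie_{ii}\otimes\tau(e_i)e_i.$$
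This positive operator has support $e$.

Put $\xi=\sigma(x)$. By Step 1 and faithfulness of $E_P$, the operator $k=E_P(\xi^2)$ has support $\sigma(e)$. By Step 1 and Lemma 8(i),
$$E_P(\xi c^n\xi)=E_P\sigma\big(E_1(xb^nx)\big)\to0.\tag{5}$$

*Step 3: $E_P(\eta c^n\xi)\to0$ for every $\eta\in L^2(M)$.* The maps $\eta\mapsto E_P(\eta c^n\xi)$ are uniformly bounded on $L^2(M)$. By (5), the claim holds for $\eta=a\xi c^j$ with $a\in P$ and $j\in\mathbb Z$, where powers are taken in the corner $\sigma(e)M\sigma(e)$. So it holds on the closed span of these vectors.

If $\eta$ is orthogonal to that span, then for all $a\in P$,
$$\operatorname{Tr}(a^*\eta c^n\xi)=\operatorname{Tr}\big((a\xi c^{-n})^*\eta\big)=0.$$
Thus $E_P(\eta c^n\xi)=0$ for such $\eta$.

*Step 4: using the normaliser of $Z=Z_m$.* Let $v\in M_m$ be a unitary normalising $Z$, and let $a\in P$. Step 3 with $\eta=va\sigma(e)$ gives
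$$E_Z(ac^n\xi v)=v^*E_Z(vac^n\xi)v\to0.$$
These unitaries span a dense $*$-subalgebra of $M_m$, and $\|ac^n\xi y\|_2\le\|a\|\,\|\xi y\|_2$ for all $y$. By Kaplansky's density theorem, $E_Z(ac^n\xi y)\to0$ for every $y\in M_m$.

By hypothesis $\xi\in M_m$, so we may take $y=\xi$. This gives
$$E_Z(akc^n)=E_Z(ac^n\xi^2)\to0\qquad(a\in P).$$
Since $k$ has support $\sigma(e)$, the space $Pk$ is $\|\cdot\|_2$-dense in $P\sigma(e)$. Hence $c$ is $m$-null. ∎

**Proposition 12.** $P_d$ has no tower of height $d+1$.

*Proof.* Suppose it has one, and put $e_i=b_i^*b_i\in P$. We show that $c_{d+1-m}$ is $m$-null for $0\le m\le d$.

For $m=0$, the element $c_{d+1}$ is a Haar unitary of a finite corner. It is $0$-null, as in Step 1 above.

Suppose $c_{i+1}$ is $m$-null, with $m<d$. For $x\in e_iMe_i$, the elements $\sigma_i(x)$ and $c_{i+1}$ are the images of $x\otimes1$ and $p_i\otimes h_{i+1}$ under $\sigma_{i+1}\Omega_{i+1}$. So they commute, and $\sigma_i(x)=\sigma_i(x)c_{i+1}c_{i+1}^*$. Lemma 8(ii) gives $\sigma_i(e_iMe_i)\subset M_{m+1}$. Lemma 11 then shows that $c_i$ is $(m+1)$-null.

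Thus $c_1$ is nonzero and $d$-null, which is impossible. ∎

**Proof of Theorem 2.** Proposition 9 gives soundness of $P_d$ at depth $d$. Propositions 10 and 12 exclude depth $d+1$. The MASA $P_\infty$ was treated at the end of §5. In every case, repeated use of $\gamma$ identifies $P\subset N$ with $\ell^\infty\otimes D\subset B(\ell^2)\otimes K$. ∎

## 7. Seiller's conjectures and question

Here a *perennialization* is any embedding $\Omega:M\otimes H\to M$ that sends finite projections to finite projections. This covers both isomorphisms and Girard's non-surjective example.

Call $\Omega$ and $P$ *compatible* if, for each finite projection $p\in P$, there is a partial isometry $u\in M$ with $u^*u=\Omega(p\otimes1)$ such that
$$u\,\Omega\big((\mathrm{id}\otimes\theta_k)T\big)\,u^*\in\mathcal G(P)$$
for every $k$ and every promising operator $T\in pMp\otimes M_k(\mathbb C)$.

This is the property discussed in [S1, §5.3]. We have made explicit the requirements on $u$ that appear in the proof there: it has full initial projection, and it depends on the carrier rather than on $T$.

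**Proof of Theorem 3.** Let $P$ be semi-regular and compatible with $\Omega$, and let $p$ and $u$ be as above. By Lemma 4(iii), every projection $f\in Pp$ is the square of a promising operator $v+v^*$. For every projection $\varepsilon\in D_{2^r}$, the operator $(v+v^*)\otimes\varepsilon$ is also promising. Squaring its image gives $u\Omega(f\otimes\theta_{2^r}(\varepsilon))u^*\in P$. Therefore
$$u\,\Omega(Pp\otimes D_H)\,u^*\subset P.\tag{6}$$
In particular, $p'=uu^*$ is a finite projection of $P$.

(b) Start with any nonzero finite $p_0\in P$ and iterate (6). At each stage, take $\Omega_i$ to be the restriction of $\mathrm{Ad}(u)\circ\Omega$, and $h_i$ a Haar unitary of $D_H$. This produces towers of every height. By Proposition 12, $P$ cannot be $P_d$ for finite $d$.

(a) Suppose $\Omega$ is bijective and $p\neq0$. The left side of (6) is then maximal abelian in $p'Mp'$, so it equals $Pp'$. Thus
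$$(Pp\otimes D_H\subset pMp\otimes H)\cong(Pp'\subset p'Mp').$$

Since $N$ is a II∞ factor, Lemma 4(ii) gives
$$(P\subset M)\cong(\ell^\infty\otimes Pq\subset B(\ell^2)\otimes qMq)$$
for every nonzero finite $q\in P$. Tensor the previous isomorphism with $\ell^\infty\subset B(\ell^2)$, and identify $D_H\subset H$ with $D\subset K$ by [CFW]. This gives $(P\otimes D\subset M\otimes K)\cong(P\subset M)$.

Conversely, an isomorphism of these inclusions yields a bijective $\Omega$ that maps $\mathcal G(P\otimes D_H)$ onto $\mathcal G(P)$. It is compatible with $P$, with $u=\Omega(p\otimes1)$. For $P_\infty=P_1\otimes D$, the map $\mathrm{id}\otimes\gamma$ is such an isomorphism. ∎
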